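# A short proof that Lagrangian states evolve into random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingremeau and Rivera showed that on a closed negatively curved manifold a generic Lagrangian state, evolved by the Schrödinger equation, looks locally like an isotropic Gaussian field as $h\to0$ and then $t\to\infty$. We give a short proof based on the function $\phi(y)+\operatorname{dist}(x,y)^2/2t$. The only input from ergodic theory is mixing of the geodesic flow. The original statements are false as printed in two respects. We correct them and give the counterexamples.

## 1. Statement

Let $X$ be a closed connected Riemannian manifold of dimension $d\ge2$ and sectional curvature at most $-\kappa^2<0$. Identify $T^*X$ with $TX$. Let $\Phi^t$ be the geodesic flow, $E^-$ its stable bundle and $E^0$ the flow direction. Call a real function $\phi$ without critical points *transverse* if no nonzero vector tangent to the graph of $\nabla\phi$ lies in $E^-$. Following [IR], we consider two families of phases.

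**(P) Polychromatic.** Fix an open set $\Omega\subset X$ and $0<\lambda_1<\lambda_2$. Let $\mathcal E$ be the set of transverse $\phi\in C^\infty(\Omega)$ with $\lambda_1<|\nabla\phi|<\lambda_2$.

**(M) Monochromatic.** Fix an embedded hypersurface $\Sigma$ with unit normal $\nu$. For $u\in C^\infty(\Sigma)$ with $|\nabla u|<1$, put $v_u=\nabla u+(1-|\nabla u|^2)^{1/2}\nu$. Let $\Omega$ be any diffeomorphic image of an open neighbourhood of $\Sigma\times\{0\}$ under $(q,s)\mapsto\exp_q(sv_u(q))$. In these coordinates put $\phi=u(q)+s$, so that $\nabla\phi=\Phi^sv_u(q)$. Let $\mathcal C$ be the set of $u$ for which $\phi$ is transverse.

Both spaces carry the topology of locally uniform convergence of all derivatives. *Generic* means belonging to a suitable residual subset.

Let $a\in C_c^\infty(\Omega)$. Let $\mathcal U\subset X$ be an open set with an orthonormal frame, which identifies its tangent spaces with $\mathbb R^d$. Put
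$$f_h^t=e^{ith\Delta/2}(ae^{i\phi/h}),\qquad f^t_{h,x}(z)=f_h^t(\exp_x(hz)).$$
Choose radii $\ell_h\to0$ with $\ell_h/h\to\infty$. Let $\mu^h_{t,x}$ be the law of $f^t_{h,x'}\in C^\infty(\mathbb R^d)$ when $x'\in\mathcal U$ is uniform within distance $\ell_h$ of $x$. Let $\mu_t^h$ be its law when $x'$ is uniform in $\mathcal U$. Denote their weak limits as $h\to0$, when they exist, by $\mu_{t,x}$ and $\mu_t$.

With $d\omega$ the uniform probability measure on the unit sphere, define a measure $\sigma$ on $\mathbb R^d$ by
$$\sigma(\chi)=\frac1{\operatorname{vol}X}\int_\Omega|a(y)|^2\int\chi(|\nabla\phi(y)|\omega)\,d\omega\,dy.$$
Let $\mathbb P$ be the law of the circular complex Gaussian field $g$ with $\mathbb E\,g(z)\overline{g(z')}=\int e^{i\xi\cdot(z-z')}d\sigma(\xi)$.

Finally, put
$$F_t(y)=\exp_y(t\nabla\phi(y)),\qquad J_t=|\det dF_t|.$$
The ray from $y$ *focuses* at time $t$ if $J_t(y)=0$. The *caustic* $C_t=F_t(\operatorname{supp}a\cap\{J_t=0\})$ is a null set, by Sard's theorem.

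**Theorem.** *For generic $\phi\in\mathcal E$, and for generic $u\in\mathcal C$, there is a countable union $N\subset X$ of smooth curves such that the following hold for all choices of $a$, $\mathcal U$, frame and $\ell_h$. Throughout, $x\in\mathcal U$.*

*(a) The limit $\mu_{t,x}$ exists whenever $t>0$ and $x\notin N\cup C_t$.*

*(b) In case (P), suppose that no ray from some neighbourhood of $\operatorname{supp}a$ focuses at a time $t\ge T_0>0$. Then for every $x\notin N$, $\mu_{t,x}$ exists for all $t\ge T_0$ and tends to $\mathbb P$ as $t\to\infty$. Such a $T_0$ exists if and only if the graph of $\nabla\phi$ is transverse to $E^-\oplus E^0$ over $\operatorname{supp}a$.*

*(c) In case (M), for almost every $x$, $\mu_{t,x}$ exists for all $t>0$ and tends to $\mathbb P$.*

*(d) In the situations of (b) and (c), for every $x$ and every bounded continuous functional $G$,*
$$\lim_{t\to\infty}\limsup_{h\to0}|\mu^h_{t,x}(G)-\mathbb P(G)|=0.$$

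*(e) With no assumption on focusing, $\mu_{t,x}(G)\to\mathbb P(G)$ in measure on $\mathcal U$. Moreover, $\mu_t$ exists for every $t>0$ and tends to $\mathbb P$.*

### Previous results

Schubert [S] proved that evolved Lagrangian states equidistribute in phase space. The Gaussian limit, an analogue of Berry's conjecture, is due to Ingremeau and Rivera [IR]. Theirs is the only proof I know of. Ingremeau and Vogel [IV] treat times growing with $1/h$, for a randomly perturbed Laplacian.

The theorems in [IR, §§2.4–2.5] take $\ell_h=h^\alpha$ with $1/2<\alpha<1$. They assert that, generically, $\mu_{t,x}$ exists for all $t\ge T_0(\phi)$ and tends to $\mathbb P$, for almost every $x$ in case (P) and for every $x$ in case (M). The convergence of $\mu_t$ is a corollary. Apart from the normalising factor $1/\operatorname{vol}X$, which is omitted in [IR] and present in [IV], two corrections are needed.

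1. The argument in [IR, §3.2, §4.3] asserts that no ray focuses after some time $T_0(\phi)$. Whenever this is true, (b) gives the printed polychromatic conclusion with the same $T_0$. It is not always true, and the printed conclusion fails generically in a nonempty open set of phases (Proposition 7). Part (e), which contains the corollary in full, covers those phases too.
2. In case (M), $\mu_{t,x}$ need not exist at every point, however large $t$ is (Proposition 8). Parts (c) and (d) replace that assertion.

### What is new

We keep the probabilistic mechanism of [IR], which goes back to Bourgain [Bo]: rationally independent frequencies give independent phases, and the central limit theorem applies. The simplification is in the three steps that carry the work.

- **Propagation** is one stationary phase integral. It replaces the Fourier integral operators and the geometry of evolving Lagrangian submanifolds.
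- **Pointwise equidistribution** follows directly from mixing, by averaging over the endpoint and the initial velocity together. The idea of thickening comes from Margulis [M] and Eskin–McMullen [EM], and also appears in [S]. We need no semiclassical measures, Egorov theorem, cone estimates or Hölder regularity of the Anosov splitting. We also do without Schubert's theorem, which rests on exponential mixing and absolute continuity of the stable foliation.
- **Genericity** is a dimension count on explicit parameter spaces, with no rank computations for projections.

The proof occupies §§2–6 and uses no result of [IR]. The counterexamples in §7 are not needed for it.

## 2. The distance function

Lift all data periodically to the universal cover $\widetilde X$, and write $r(x,y)$ for its distance function. Once a lift of $x$ is fixed, the solutions of $F_t(y)=x$ in $X$ and in $\widetilde X$ correspond bijectively. We recall some standard comparison geometry [E, HI].

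The map $\exp_y$ is a diffeomorphism onto $\widetilde X$, and its differential $L$ at $\exp_y^{-1}x$ satisfies $\|L^{-1}\|\le1$. Put $\Theta(x,y)=|\det L|\ge1$. Since $\nabla_y(r^2/2)=-\exp_y^{-1}x$, we have $\Theta^{-1}=|\det\nabla_x\nabla_y(r^2/2)|$. Thus $\Theta$ is symmetric.

For $0\ne v\in T_y\widetilde X$, let $H_t(v)=\nabla_y^2(r^2/2t)$, evaluated at $x=\exp_y(tv)$. This operator is symmetric, and $H_tv=v/t$. Along $s\mapsto\exp_y(sv)$, the Jacobi field equal to $w$ at time $0$ and to $0$ at time $t$ has initial derivative $-H_tw$.

There is also a unique Jacobi field $Y$ with $Y(0)=w$ and $|Y|$ nonincreasing on $[0,\infty)$. Write $Y'(0)=-H_\infty w$. The pairs $(w,-H_\infty w)$ form $E^-\oplus E^0$, and those with $w\perp v$ form $E^-$. Subtracting the two Jacobi fields gives $tL(H_t-H_\infty)w=Y(t)$, so
$$\|H_t-H_\infty\|\le1/t.\tag{1}$$
In particular, $H_\infty$ is symmetric and continuous in $v$.

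Let $\Pi$ be the orthogonal projection onto $\nabla\phi$, and put
$$A=\nabla^2\phi+H_\infty(\nabla\phi),\qquad B=\begin{cases}A&\text{in case (P)},\\A+\Pi&\text{in case (M)}.\end{cases}$$
In case (P), $B$ is invertible exactly where the graph of $\nabla\phi$ is transverse to $E^-\oplus E^0$. In case (M), $A$ annihilates $\nabla\phi$, and by transversality it is invertible on $(\nabla\phi)^\perp$. So in that case $B$ is invertible everywhere.

**Lemma 1.** *The gradient of $\log\Theta$ is bounded on $\{r\ge1\}$.*

*Proof.* By symmetry it suffices to vary $x$. Let $c:[0,r]\to\widetilde X$ be the unit speed geodesic from $y$ to $x$, and let $U$ be the Hessian of $r(\cdot,y)$. Along $c$,
$$U'+U^2+R(\cdot,\dot c)\dot c=0,\qquad(\log\Theta)'=\operatorname{tr}U-(d-1)/s.$$
Also $U\dot c=0$, and $\kappa\le U\le C$ on $\dot c^\perp$ for $s\ge1$. This bounds the radial derivative.

Now rotate $c$ about $y$, with variation field $Y\perp\dot c$ and $|Y(r)|=1$. Since $Y'=UY$, we have $|Y(s)|\le e^{-\kappa(r-s)}$ on $[1,r]$. Put $V=\nabla_YU$. Differentiating the Riccati equation, and using that $R$ and $\nabla R$ are bounded, gives
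$$V'+UV+VU=O(|Y|)\qquad(s\ge1).$$
Because $U\ge0$, the Hilbert–Schmidt norm satisfies $|V|'\le C|Y|$. By compactness of $X$, both $V$ and $\nabla_Y\log\Theta$ are $O(|Y(1)|)$ at $s=1$. Hence $|V(s)|\le Ce^{-\kappa(r-s)}$, and
$$\nabla_{Y(r)}\log\Theta=O(1)+\int_1^r\operatorname{tr}V\,ds=O(1).\qquad\square$$

## 3. Plane waves at a fixed time

Let $t>0$ and $x\notin C_t$. The solutions $y_j\in\operatorname{supp}a$ of $F_t(y)=x$ are isolated, so there are finitely many. Call them the *sources* at $(t,x)$. Their *arrival velocities* $\xi_j=\Phi^t\nabla\phi(y_j)\in T_xX$ are distinct.

The sources are the critical points in $\operatorname{supp}a$ of
$$\Psi_x(y)=\phi(y)+r(x,y)^2/2t.$$
Differentiating $\nabla\phi(y)-t^{-1}\exp_y^{-1}F_t(y)=0$ gives
$$dF_t=tL\,\nabla^2\Psi_x=tL(\nabla^2\phi+H_t),\tag{2}$$
so these critical points are nondegenerate.

**Lemma 2.** *For $x\in\mathcal U\setminus C_t$, as $(x',h)\to(x,0)$,*
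$$f^t_{h,x'}(z)=\sum_jb_je^{i\psi_j(x')/h}e^{i\xi_j\cdot z}+o(1)\quad\text{in }C^\infty(\mathbb R^d).\tag{3}$$
*The constants $b_j$ and the smooth real functions $\psi_j$ satisfy*
$$|b_j|^2=\frac{|a(y_j)|^2}{J_t(y_j)},\qquad\nabla\psi_j(x)=\xi_j,\qquad\psi_j(x)=\phi(y_j)+\tfrac t2|\xi_j|^2.$$

*Proof.* We use the classical heat parametrix [BGM, Ch. III.E]. There are smooth isometry-invariant functions $c_0=\Theta^{-1/2},c_1,\dots$ such that
$$K_s=(4\pi s)^{-d/2}e^{-r^2/4s}\sum_{j\le n}s^jc_j$$
satisfies
$$(\Delta_x-\partial_s)K_s=(4\pi s)^{-d/2}e^{-r^2/4s}s^n\Delta_xc_n.$$
The $c_j$ are obtained by integration along geodesics, so they are defined on all of $\widetilde X\times\widetilde X$, as in [Bé]. The identity is analytic in $s$, so we may take $s$ imaginary.

Choose a smooth compactly supported cutoff $\vartheta(r)$ equal to $1$ for $r\le1+t\sup|\nabla\phi|$. For $0<\tau\le t$ put
$$w_\tau(x)=\int_{\widetilde X}\vartheta(r)\,K_{ih\tau/2}(x,y)\,a(y)e^{i\phi(y)/h}\,dy.$$
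This descends to $X$. For fixed $h$, stationary phase at $y=x$ shows that $w_\tau\to ae^{i\phi/h}$ uniformly as $\tau\to0$.

Apply $\partial_\tau-ih\Delta/2$. The phase is $(r^2/2+\tau\phi)/(h\tau)$. Wherever $\vartheta$ is differentiated, its numerator has $y$-gradient of length at least $1$, so those terms are $O((h\tau)^\infty)$. The remaining term is $O((h\tau)^{n-d/2-k})$ in $C^k$. The propagator is unitary on every Sobolev space. Duhamel's formula therefore gives $f_h^t-w_t=O(h)$ in any prescribed $C^k$ norm, once $n$ is large.

Finally, evaluate $w_t$ at $\exp_{x'}(hz)$. By Taylor's formula, this is an integral with phase $\Psi_{x'}/h$ and amplitude
$$(2\pi iht)^{-d/2}\left(\vartheta\,\Theta^{-1/2}a\,e^{iz\cdot\nabla_x(r^2/2t)}+O(h)\right),$$
with all derivatives. Let $y_j(x')$ be the critical point continuing $y_j$, and put $\psi_j(x')=\Psi_{x'}(y_j(x'))$. Stationary phase with parameters [H, §7.7] gives (3), with
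$$|b_j|^2=\frac{|a(y_j)|^2}{t^d\,\Theta(x,y_j)\,|\det\nabla^2\Psi_x(y_j)|}.$$
By (2), the denominator is $J_t(y_j)$. $\square$

## 4. Equidistribution at every point

We use Anosov's theorem that the geodesic flow is mixing [A]: for the Liouville probability measure on the unit tangent bundle $SX$,
$$\int g_1\,(g_2\circ\Phi^t)\longrightarrow\int g_1\int g_2\qquad(g_1,g_2\in L^2).$$

**Proposition 3.** *Let $\Omega'\subset\Omega$ be the open set where $B$ is invertible. As $t\to\infty$, $J_t\to\infty$ locally uniformly on $\Omega'$. For $\rho\in C_c(\Omega')$, $\chi\in C_c(TX)$ and every $x\in X$,*
$$\sum_{F_t(y)=x}\frac{\rho(y)\,\chi(\Phi^t\nabla\phi(y))}{J_t(y)}\longrightarrow\frac1{\operatorname{vol}X}\int\rho(y)\int_{S_xX}\chi(|\nabla\phi(y)|\omega)\,d\omega\,dy.$$

*Proof.* By linearity and a partition of unity, assume that $\rho,\chi\ge0$ and that $\operatorname{supp}\rho$ lies in the interior of a small closed ball $Q\subset\Omega'$. Trivialise $TX$ over $Q$ by an orthonormal frame whose last vector is $e_d=\nabla\phi/|\nabla\phi|$. Put
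$$W_p(y)=\nabla\phi(y)+p.$$
The small parameter $p$ ranges over $\mathbb R^d$ in case (P), and over the sphere $|e_d+p|=1$ in case (M). The map $(y,p)\mapsto W_p(y)$ carries $dy\,dp$ to Liouville measure on $TX$ or $SX$, respectively.

Let $I_t[\rho,\chi](x,p)$ be the sum in the statement with $W_p$ in place of $\nabla\phi$, also in the definitions of $F_t$ and $J_t$. Define $I_\infty[\rho,\chi](x,p)$ from the right side in the same way.

*Step 1: linearisation.* On $\widetilde X$, the equation $\exp_y(tW_p(y))=x$ reads $W_p(y)-t^{-1}\exp_y^{-1}x=0$. Along a curve of solutions,
$$(\nabla W_p+H_t)\dot y=t^{-1}L^{-1}\dot x-\dot p.$$
In case (P), call the operator on the left $B_t$. In case (M), first multiply the component of this equation along $W_p$ by $t$. Since $|W_p|=1$, both $\nabla W_p$ and $\dot p$ take values in $W_p^\perp$. The operator therefore becomes
$$B_t=\nabla W_p+H_t+(1-t^{-1})\Pi,$$
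where $\Pi$ now projects onto $W_p$.

In both cases, by (1), $B_t(y,p)$ converges uniformly to a continuous limit, equal to $B(y)$ at $p=0$. Thus, for $y\in Q$, small $p$ and large $t$,
$$|\dot y|\le C(|\dot x|+|\dot p|),\qquad J_t=t^{d'}\,\Theta\,|\det B_t|,\tag{4}$$
where $d'=d$ in case (P) and $d'=d-1$ in case (M). Since $\Theta\ge1$, this proves that $J_t\to\infty$.

*Step 2: nearby sums are comparable.* Let $(x',p)$ be within distance $\delta$ of $(x,0)$, and join them by a shortest path. By (4) and the implicit function theorem, a solution $y\in\operatorname{supp}\rho$ at either end continues along the whole path. It moves by $O(\delta)$, so it stays in $Q$ when $\delta$ is small. Distinct solutions remain distinct, by local uniqueness.

The arrival velocity $\nabla_x(r^2/2t)$ also moves by $O(\delta)$, because its covariant derivatives are bounded by (1) and $\|L^{-1}\|\le1$. Lemma 1 shows that $\log\Theta$ changes by $O(\delta)$. The change in $\log|\det B_t|$ is uniformly small for small $\delta$ and large $t$, by the uniform convergence of $B_t$.

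Given a small $\varepsilon>0$, let $\rho^\pm,\chi^\pm$ denote the suprema and infima of $\rho,\chi$ over balls of radius $\varepsilon$. We have shown that, for small $\delta$ and all large $t$,
$$e^{-\varepsilon}I_t[\rho^-,\chi^-](x',p)\le I_t[\rho,\chi](x,0)\le e^{\varepsilon}I_t[\rho^+,\chi^+](x',p).\tag{5}$$

*Step 3: averaging.* Integrate (5) against a continuous probability density $g(x')k(p)$ supported within $\delta$ of $(x,0)$. The change of variables $x'=\exp_y(tW_p(y))$ cancels the Jacobian:
$$\iint I_t[\rho^\pm,\chi^\pm]\,g\,k\,dx'dp=\iint\rho^\pm(y)k(p)\,(g\chi^\pm)(\Phi^tW_p(y))\,dy\,dp.$$
The right side is a correlation for Liouville measure. By mixing, it tends to $\iint I_\infty[\rho^\pm,\chi^\pm]\,g\,k\,dx'dp$. In case (P), we apply mixing at each speed and use dominated convergence. Now let $t\to\infty$, then $\delta\to0$, then $\varepsilon\to0$. $\square$

## 5. Generic phases

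The spaces $\mathcal E$ and $\mathcal C$ are defined by open conditions on 2-jets. So they are preserved by small perturbations supported in a fixed compact set. We use the following elementary form of multijet transversality.

**Lemma 4.** *Let $M$ be a Riemannian manifold, and let $\mathcal F\subset C^\infty(M)$ be defined by an open condition on 2-jets. Let $Z$ be a manifold, and let $\eta_1,\dots,\eta_k:Z\to TM$ be smooth maps whose base points $y_1(z),\dots,y_k(z)$ are always distinct. For generic $u\in\mathcal F$, the set*
$$\{z:\nabla u(y_j(z))=\eta_j(z)\text{ for all }j\}$$
*is a manifold of dimension $\dim Z-k\dim M$, and is empty if this number is negative.*

*Proof.* This is the zero set of a section $s_u$ of a bundle of rank $k\dim M$ over $Z$. Transversality of $s_u$ to the zero section on a compact set $Q\subset Z$ is an open condition on $u$.

Since the $y_j$ are distinct, compactness gives a finite-dimensional space of functions $p\in C_c^\infty(M)$ such that $p\mapsto(\nabla p(y_j(z)))_j$ is onto for all $z$ near $Q$. By Sard's theorem (parametric transversality), $s_{u+p}$ is transverse there for almost every $p$. So the condition is also dense. Exhaust $Z$ by countably many compact sets. $\square$

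**Proposition 5.** *For a generic phase there is a countable union $N$ of smooth curves, independent of $a$, with the following property. If $t>0$ and $x\notin C_t$, the arrival velocities become linearly independent over $\mathbb Q$ after deleting a number of them that is bounded independently of $t$ and $x$. If also $x\notin N$, none need be deleted.*

*Proof. Case (P).* Fix $1\le m\le k$. Let $k-m$ vectors $\xi_j\in T_xX$ be free, and let $m$ more be prescribed rational combinations of them. Let $Z$ consist of the choices of $t>0$, $x$ and the free vectors for which the $\eta_j=\Phi^{-t}\xi_j$ have distinct base points in $\Omega$. By Lemma 4, the choices realised by rays of a generic $\phi$ form a manifold of dimension
$$1+d+(k-m)d-kd=1+d-md.$$
This is $1$ for $m=1$ and negative for $m\ge2$. There are countably many prescriptions, so generically this holds for all of them. Let $N$ be the union of the projections to $X$ of the resulting curves. At a given $(t,x)$, take a maximal independent set of arrival velocities as the free vectors. At most one velocity is left over, and none if $x\notin N$.

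*Case (M).* We must also allow for a ray passing through $x$ twice. Take $x\in\widetilde X$ and $k-m$ free unit vectors at $x$. Prescribe each of $m$ further vectors in one of two ways:

- as the normalisation of a fixed rational combination of the free vectors, where that combination is nonzero;
- as the unit vector pointing to $\gamma x$, for a fixed deck transformation $\gamma\ne1$.

Let $Z$ consist of these data together with times $s_j$ such that the vectors $\Phi^{-s_j}\xi_j$, viewed on $X$, are transverse to $\Sigma$ at distinct points of $\Sigma$. Locally the $s_j$ are smooth functions of the other data, so $\dim Z=d+(k-m)(d-1)$. Apply Lemma 4 with $M=\Sigma$ and $\eta_j$ the tangential part of $\Phi^{-s_j}\xi_j$. The solutions have dimension
$$d-m(d-1),$$
which is $1$ for $m=1$ and negative for $m\ge3$. Define $N$ from the case $m=1$ as before.

At a given $(t,x)$, group the sources $(q,s)$ according to $q$. If a group has several members, its geodesic returns to $x$, so one of its arrival velocities points to some $\gamma x$. Among the groups with one member, choose a maximal independent set of velocities. Every other group then supplies a prescribed vector. Hence there are at most two other groups, and none if $x\notin N$. Groups have bounded size, since $s$ is bounded on $\operatorname{supp}a$ and the lengths of geodesic loops are bounded below. $\square$

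**Lemma 6.** *For generic $\phi\in\mathcal E$, the function $\det A$ takes both signs near each of its zeros, and its zero set is null.*

*Proof.* The matrix $A(y)$ depends continuously on the 2-jet of $\phi$. When the 1-jet is fixed, it is the Hessian plus a constant matrix. Let $Q$ range over the closures of a countable basis of small coordinate balls in $\Omega$.

The conditions $\min_Q\det A\ne0$ and $\max_Q\det A\ne0$ are open. They are dense because a singular symmetric matrix has small perturbations with determinant of either sign. This proves the first claim.

The condition $\operatorname{vol}(Q\cap\{\det A=0\})<1/n$ is also open. To see that it is dense, add to $\phi$ a small polynomial of degree at most two, cut off outside a neighbourhood of $Q$. For each $y\in Q$, almost every such polynomial makes $\det A(y)\ne0$. Now apply Fubini's theorem. $\square$

## 6. Proof of the theorem

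Take a phase satisfying Proposition 5 and, in case (P), Lemma 6. We use two elementary facts.

**Independent phases.** Suppose $\nabla\psi(x)\ne0$, and put $Y=\nabla\psi/|\nabla\psi|^2$. Then
$$e^{i\psi/h}=-ih\big(\operatorname{div}(e^{i\psi/h}Y)-e^{i\psi/h}\operatorname{div}Y\big).$$
For $x'$ uniform in the ball of radius $\ell_h$ about $x$, the divergence theorem gives
$$\mathbb E\,e^{i\psi(x')/h}=O(h/\ell_h)\to0.\tag{6}$$
Apply this to integer combinations of the $\psi_j$. By Weyl's criterion, for any rationally independent set of $\xi_j$, the phases $\psi_j(x')/h$ converge in law, modulo $2\pi$, to independent uniform angles $\theta_j$.

**The Gaussian limit.** Consider a family of fields $g(z)=\sum_jb_je^{i\theta_j}e^{i\xi_j\cdot z}$ with independent uniform angles and uniformly bounded frequencies. Their laws tend to $\mathbb P$ provided that
$$\sum_j|b_j|^2\delta_{\xi_j}\to\sigma\ \text{ weakly},\qquad\max_j|b_j|\to0.\tag{7}$$
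Indeed, fix finitely many points $z_m$ and complex numbers $\zeta_m$, and put $P(\xi)=\sum_m\zeta_me^{i\xi\cdot z_m}$. Then
$$\mathbb E\,e^{i\operatorname{Re}\sum_m\zeta_mg(z_m)}=\prod_j\exp\left(-\tfrac14|b_jP(\xi_j)|^2+O(|b_j|^4)\right)\to\exp\left(-\tfrac14\int|P|^2d\sigma\right).$$
This identifies the finite-dimensional limits. Each $\mathbb E|\partial^\beta g(z)|^2=\sum_j|b_j\xi_j^\beta|^2$ is uniformly bounded, so Sobolev embedding gives tightness in $C^\infty(\mathbb R^d)$.

**Proof of (a).** By Lemma 2, Proposition 5 and the first fact, $\mu_{t,x}$ exists and is the law of $\sum_jb_je^{i\theta_j}e^{i\xi_j\cdot z}$.

**Proof of (b).** Suppose the rays stop focusing. By (2), for $t\ge T_0$ the function $\det(\nabla^2\phi+H_t)$ has constant sign on a fixed small ball about any point of $\operatorname{supp}a$. Its limit $\det A$ cannot take both signs there. By Lemma 6, $A$ is invertible on $\operatorname{supp}a$. Conversely, if $A$ is invertible there, Proposition 3 shows that the rays stop focusing.

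Proposition 3 with $\rho=|a|^2$ now gives (7) at every $x$. Hence $\mu_{t,x}\to\mathbb P$ for $x\notin N$.

**Proof of (c).** Every $C_t$ consists of critical values of the single map $(q,s)\mapsto\exp_q(sv_u(q))$ on $\Sigma\times\mathbb R$. So $\bigcup_tC_t$ is null, and for almost every $x$ part (a) applies at all $t>0$. Since $B$ is invertible everywhere, Proposition 3 shows that $C_t$ is empty for large $t$ and that (7) holds at every $x$.

**Proof of (d).** For each large $t$, choose a sequence $h\to0$ that realises the upper limit and along which the phases in (3) converge jointly in law. By Proposition 5, all but boundedly many of the limiting angles are independent and uniform. Since $\max|b_j|\to0$, the exceptional terms tend to zero in $C^\infty(\mathbb R^d)$ as $t\to\infty$, and deleting them preserves (7). The Gaussian limit applies to the rest.

**Proof of (e).** By Lemma 6, $\Omega\setminus\Omega'$ is null. Given $\varepsilon>0$, choose $\rho\in C_c(\Omega')$ with $0\le\rho\le|a|^2$ and $\int(|a|^2-\rho)<\varepsilon$. Proposition 3 applies to $\rho$. For the remainder, the change of variables formula gives
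$$\int_X\sum_{F_t(y)=x}\frac{|a(y)|^2-\rho(y)}{J_t(y)}\,dx<\varepsilon\qquad\text{for all }t>0.$$
By Markov's inequality, the second limit in (7) holds in measure in $x$, and so does the first against each continuous test function. Using a countable dense set of test functions, every sequence $t\to\infty$ has a subsequence along which (7) holds for almost every $x$. Thus $\mu_{t,x}(G)\to\mathbb P(G)$ in measure.

Finally, averaging over small balls is an approximate identity, so Fubini's theorem gives
$$\mu_t^h(G)=\frac1{\operatorname{vol}\mathcal U}\int_{\mathcal U}\mu^h_{t,x}(G)\,dx+o(1)\qquad(h\to0).$$
Let $h\to0$ using (a), and then let $t\to\infty$, each time by bounded convergence. $\blacksquare$

## 7. The two corrections are necessary

The spaces $\mathcal E$ and $\mathcal C$ are $G_\delta$ subsets of Fréchet spaces, hence Baire spaces. So no choice of residual set avoids the following examples.

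**Proposition 7 (fast rays overtake slow ones).** *There are $\Omega$, $a$ and a nonempty open set $\mathcal O\subset\mathcal E$ such that, for generic $\phi\in\mathcal O$ and almost every $x$, $\mu_{t,x}$ does not tend to $\mathbb P$, even along the times at which $x\notin C_t$.*

*Proof.* Let $\varrho$ be the distance to a point $o$, and let $5\varepsilon$ be smaller than the injectivity radius. Take $\Omega=\{\varepsilon<\varrho<5\varepsilon\}$, and $a=1$ near $\{2\varepsilon\le\varrho\le4\varepsilon\}$. Choose a smooth function $k$ with
$$\lambda_1<k'<\lambda_2,\qquad k'(3\varepsilon)>\max(k'(2\varepsilon),k'(4\varepsilon)).$$
For $\phi_0=k(\varrho)$, the form $A$ is positive definite on $(\nabla\phi_0)^\perp$, so $\phi_0\in\mathcal E$. Let $\mathcal O$ consist of the $\phi\in\mathcal E$ that are sufficiently $C^2$-close to $\phi_0$ on $\operatorname{supp}a$. For $2\varepsilon\le s\le4\varepsilon$, the level surface $\{\phi=k(s)\}$ near $\{\varrho=s\}$ then bounds a strictly convex body. Lift these bodies around one lift of $o$.

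Let $\tilde x$ be a distant lift of $x$, and let $y(s)$ be its nearest point on the surface with parameter $s$. By strict convexity, $y(s)$ is unique and smooth in $s$. Also $y'(s)\ne0$, because $\phi(y(s))=k(s)$. The ray from $y(s)$ reaches $\tilde x$ at time
$$\tau(s)=r(\tilde x,y(s))/|\nabla\phi(y(s))|.$$
If $\tilde x$ is far enough away, $\tau(3\varepsilon)$ is smaller than both endpoint values. So $\tau$ attains its minimum $t_*$ only in the interior. At any minimiser, differentiating $F_{\tau(s)}(y(s))=x$ gives $dF_{t_*}y'(s)=0$.

For $t$ slightly above $t_*$, choose $s_t$ with $\tau(s_t)=t$. As $t\downarrow t_*$, every accumulation point of $s_t$ is a minimiser, so $J_t(y(s_t))\to0$.

By Fubini's theorem, almost every $x$ lies outside $N$ and outside $C_t$ for almost all $t$. Along such times $t\downarrow t_*$, we have $\max|b_j|\to\infty$. Conditioning on all angles except that of the largest term gives
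$$\mu_{t,x}\{|g(0)|<1\}\le1/\max|b_j|\to0.$$
More distant lifts give arbitrarily large $t_*$. Since the open set $\{|g(0)|<1\}$ has positive $\mathbb P$-measure, weak convergence fails. $\square$

**Proposition 8 (rays meet head-on).** *Let $\Sigma$ be a small geodesic sphere with its outward normal, and let $\ell_h=h^\alpha$ with $1/2<\alpha<1$. Every $u$ near $0$ lies in $\mathcal C$ and admits an amplitude $a$ for which $\mu_{t,x}$ fails to exist at some pairs $(t,x)$ with $t$ arbitrarily large.*

For $d\ge3$ this $\Sigma$ is simply connected, as required in [IR].

*Proof.* For $u$ near $0$, the level surfaces of $\phi$ in a collar $\Omega$ of $\Sigma$ are strictly convex, so $\phi$ is transverse. The surface $\{\phi=0\}$ bounds a convex body, with a lift $D\subset\widetilde X$. Take $a=1$ near that surface.

Choose a deck transformation $\gamma$ for which $2t=\operatorname{dist}(D,\gamma D)$ is large. Then $C_t$ is empty, by Proposition 3. Let $x$ be the midpoint of the shortest segment joining $D$ to $\gamma D$. This segment is normal to both boundaries. Its halves therefore give two sources with $\xi_1=-\xi_2$, $b_1b_2\ne0$ and $\psi_1(x)=\psi_2(x)=t/2$.

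By (3), (6) and $\ell_h^2=o(h)$,
$$\int g(z)g(0)\,d\mu^h_{t,x}(g)=\sum_{\xi_j+\xi_k=0}b_jb_k\,e^{i(\psi_j(x)+\psi_k(x))/h}e^{i\xi_j\cdot z}+o(1).$$
The functions $e^{i\xi_j\cdot z}$ are linearly independent. The coefficient of $e^{i\xi_1\cdot z}$ is $b_1b_2e^{it/h}$, which has no limit as $h\to0$. By (3), the fields are locally bounded uniformly in $h$, so convergence in law would force convergence of these moments. Hence $\mu_{t,x}$ does not exist. $\square$

## References

[A] D. V. Anosov, *Geodesic flows on closed Riemannian manifolds of negative curvature*, Proc. Steklov Inst. Math. 90 (1967).

[Bé] P. Bérard, *On the wave equation on a compact Riemannian manifold without conjugate points*, Math. Z. 155 (1977), 249–276.

[BGM] M. Berger, P. Gauduchon, E. Mazet, *Le spectre d'une variété riemannienne*, Lecture Notes in Math. 194, Springer, 1971.

[Bo] J. Bourgain, *On toral eigenfunctions and the random wave model*, Israel J. Math. 201 (2014), 611–630.

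[E] P. Eberlein, *When is a geodesic flow of Anosov type? I*, J. Differential Geom. 8 (1973), 437–463.

[EM] A. Eskin, C. McMullen, *Mixing, counting, and equidistribution in Lie groups*, Duke Math. J. 71 (1993), 181–209.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[HI] E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977), 481–491.

[IR] M. Ingremeau, A. Rivera, *How Lagrangian states evolve into random waves*, J. Éc. polytech. Math. 9 (2022), 177–212. Section numbers refer to arXiv:2011.02943.

[IV] M. Ingremeau, M. Vogel, *Emergence of Gaussian fields in noisy quantum chaotic dynamics*, arXiv:2306.11617.

[M] G. A. Margulis, *On Some Aspects of the Theory of Anosov Systems*, Springer, 2004.

[S] R. Schubert, *Semiclassical behaviour of expectation values in time evolved Lagrangian states for large times*, Comm. Math. Phys. 256 (2005), 239–254.
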